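\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\dd{\,\mathrm{d}}

\title{Sharp bilinear space-time estimates with real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constants and all extremisers in two families of mixed-norm bilinear estimates for $e^{it\Delta}$, in every dimension and for a two-parameter range of real exponents. The first family contains the Ozawa--Tsutsumi inequality and yields sharp null-frame estimates for the wave equation. The second yields sharp Sobolev--Strichartz estimates along whole segments of exponents, including an $L^{14/3}$ estimate in three space dimensions.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

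For $d\geq1$, let $u=e^{it\Delta}f$ and $v=e^{it\Delta}g$ be free Schr\"odinger waves on $\R\times\R^d$. Our subject is the best constant in the bilinear estimates
\begin{equation}\label{general}
\|u\overline v\|_{q,r,\sigma}\leq C\|f\|_2\|g\|_2 .
\end{equation}
For $\sigma>0$ the left-hand side is the norm of $L^q_t\dot B^{-\sigma}_{r,q}$ in its heat-kernel form,
\[
\|\varrho\|_{q,r,\sigma}^q:=\frac1{\Gamma(\sigma q/2)}\int_\R\int_0^\infty s^{\frac{\sigma q}2}\|H_s*\varrho(t)\|_{L^r(\R^d)}^q\frac{\mathrm ds}s\dd t,
\qquad H_s(x):=\frac{e^{-|x|^2/2s}}{(2\pi s)^{d/2}}.
\]
With this normalisation $\|\varrho\|_{2,2,\sigma}=\|(-\Delta)^{-\sigma/2}\varrho\|_{L^2(\R^{1+d})}$ exactly. For test functions the limit as $\sigma\to0$ is the $L^q_tL^r_x$ norm, which we denote by $\|\cdot\|_{q,r,0}$.

Mixed-norm estimates with negative derivatives on a product of waves are familiar for the wave equation from work of Klainerman--Tataru \cite{KT}, Foschi--Klainerman \cite{FK} and Lee--Vargas \cite{LV}. Much less is known about optimal constants. Ozawa and Tsutsumi \cite{OT} found the constant in \eqref{general} when $q=r=2$, and the extremisers were determined in \cite{BBJP}. The corresponding $L^2$ theory for the wave equation is due to Foschi \cite{Foschi}, Bez--Rogers \cite{BR} and Bez--Jeavons--Ozawa \cite{BJO}.

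These results have even exponents, as do the sharp Strichartz and Sobolev--Strichartz estimates in \cite{BBCH,Carneiro,Foschi,HZ}, because their proofs begin by multiplying out the norm. Non-even exponents were recently treated for Fourier extension from $\mathbb S^2$ by Tang and Xu \cite{TX}. For the Schr\"odinger equation, Gon\c calves, Negro and Oliveira e Silva \cite{GNO} have shown that Gaussians are local maximisers of some mixed-norm Strichartz inequalities and not of others.

We obtain global results with no arithmetic condition on the exponents. Throughout,
\[
2\leq r\leq q<\infty,\qquad \lambda:=\frac{dq}2\Big(1-\frac1r\Big),\qquad
\mathbf C(q,r,d):=\frac{\pi}{(2\pi)^\lambda\,r^{\frac{dq}{2r}}\,\Gamma(\lambda)},
\]
and initial data are non-zero. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$ and call $f$ a \emph{Gaussian} if
\begin{equation}\label{gauss}
\widehat f(\xi)=e^{a|\xi|^2+b\cdot\xi+c},\qquad a,c\in\C,\quad b\in\C^d,\quad\operatorname{Re}a<0.
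\end{equation}

\begin{theorem}\label{thm1}
Let $d\geq1$, $\lambda>1$ and $\sigma=2(\lambda-1)/q$. Then
\begin{equation}\label{main}
\|e^{it\Delta}f\,\overline{e^{it\Delta}g}\|_{q,r,\sigma}^q\leq\mathbf C(q,r,d)\|f\|_2^q\|g\|_2^q
\end{equation}
for all $f,g\in L^2(\R^d)$. Equality holds if and only if $f$ is a Gaussian and $g$ is a scalar multiple of $f$.
\end{theorem}

The value of $\sigma$ is forced by scaling, and the condition $\lambda>1$ is automatic when $d\geq3$. The case $q=r=2$ is the Ozawa--Tsutsumi inequality. There is a companion family for data of finite energy.

\begin{theorem}\label{thm2}
Let $d\geq1$, $\lambda\geq2$ and $\sigma=2(\lambda-2)/q$. Then
\begin{equation}\label{main2}
\big\||e^{it\Delta}f|^2\big\|_{q,r,\sigma}^q\leq\frac2d\,\mathbf C(q,r,d)\|f\|_2^{2q-2}\|\nabla f\|_2^2
\end{equation}
for all $f\in H^1(\R^d)$. Equality holds if and only if $f$ satisfies \eqref{gauss} with $\operatorname{Re}b=0$.
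\end{theorem}

For $q=r=2$ this is contained in \cite[Corollary 1.2]{BBJP}. When $\lambda=2$ only Lebesgue norms appear.

\begin{corollary}\label{cor1}
Let $1\leq d\leq4$, $4\leq R\leq2+\frac8d$ and $\frac4Q+\frac dR=\frac d2$. Then
\[
\|e^{it\Delta}f\|_{L^Q_tL^R_x}^Q\leq\frac1{2\pi d}\Big(\frac2R\Big)^{\frac4{R-2}}\|f\|_2^{Q-2}\|\nabla f\|_2^2 ,
\]
and the extremisers are those of Theorem \ref{thm2}. In particular, the estimate
\[
\int_{\R^{1+3}}|e^{it\Delta}f|^{14/3}\dd x\dd t\leq\frac1{6\pi}\Big(\frac37\Big)^{3/2}\|f\|_2^{8/3}\|\nabla f\|_2^2
\]
is sharp.
\end{corollary}

Carneiro \cite{Carneiro} proved the six cases $(d,R)=(1,4)$, $(1,6)$, $(1,10)$, $(2,4)$, $(2,6)$, $(4,4)$. Corollary \ref{cor1} fills the segments between them and supplies dimension three, which is absent from his list.

Theorem \ref{thm1} also gives a sharp mixed-norm estimate for $(+-)$ waves. Let $D=\sqrt{-\Delta}$ on $\R^{d+1}$. For a function $\Phi$ on $\R\times\R^d\times\R$, and a function $f$ on $\R^{d+1}$, put
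\[
X\Phi(\tau,y):=\int_\R\Phi(s+\tau,y,s-\tau)\dd s,\qquad
[f]^2:=\frac1{(2\pi)^{d+1}}\int\frac{|\xi|\,|\widehat f(\xi)|^2}{(|\xi|+\xi_{d+1})^{1-\frac1q}}\dd\xi .
\]
Thus $X$ integrates along a family of parallel light rays.

\begin{corollary}\label{cor2}
Let the exponents be as in Theorem \ref{thm1}, and let $\widehat f,\widehat g$ be smooth and compactly supported in $\{|\xi|+\xi_{d+1}>0\}$. Then
\[
\|X(e^{itD}f\,\overline{e^{itD}g})\|_{q,r,\sigma}^q\leq\mathbf C(q,r,d)[f]^q[g]^q,
\]
and no smaller constant is admissible.
\end{corollary}

For integer $r$, the method of \cite{HZ,Carneiro} uses rotations in the relative variables of $f^{\otimes r}$. Our substitute for this tensor power is a function $V$ on a solid light cone in $\R^{1+2}$. Its value at the vertex gives the right-hand side of \eqref{main}, and an average over the lateral boundary gives the left-hand side. The key fact is that $V$ is a subsolution of an Euler--Poisson--Darboux equation.

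Several ingredients are borrowed. The function $V$ is a three-parameter relative of the Gaussian interpolations used for complex hypercontractivity \cite{Janson}. The use of the lens transform and Hermite expansions follows \cite{Goncalves,GNO}. Lemma \ref{Lcone} is a one-sided variant of Asgeirsson's mean value theorem \cite{Asg}. Lemma \ref{Lmono} uses log-subharmonicity in Fock space, as in \cite{Carlen}, and a closure property of supersolutions of the kind studied in \cite{BB}.

The hypotheses $r\geq2$ and $q\geq r$ enter as signs in \eqref{sos} and \eqref{power} below. The conjecture of Hundertmark and Zharnitsky \cite{HZ} for $d\geq3$ corresponds to $q=r=1+\frac2d<2$, and it is not settled here.

\emph{Organisation.} Section \ref{s:cor} derives the corollaries. Theorem \ref{thm1} is proved in Section \ref{s:one} and Theorem \ref{thm2} in Section \ref{s:two}.

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}\label{s:cor}

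\begin{proof}[Proof of Corollary \ref{cor1}]
Take $r=R/2$ and $q=Q/2$ in Theorem \ref{thm2}. The hypotheses say that $2\leq r\leq q$ and $\lambda=2$, and then $\frac{dq}{2r}=\frac4{R-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Write $\xi=(\xi',\xi_{d+1})$, use $\xi'$ and $m=|\xi|+\xi_{d+1}$ as coordinates, and set $\widehat{f_m}(\xi')=|\xi|\widehat f(\xi)/m$. Since $|\xi|-\xi_{d+1}=|\xi'|^2/m$,
\[
e^{i(s+\tau)D}f(y,s-\tau)=\int_0^\infty e^{ism}e^{-i\tau\Delta/m}f_m(y)\frac{\mathrm dm}{2\pi},\qquad
[f]^2=\int_0^\infty m^{\frac1q}\|f_m\|_2^2\frac{\mathrm dm}{2\pi}.
\]
Plancherel's theorem in $s$ gives
\[
X(e^{itD}f\,\overline{e^{itD}g})=\int_0^\infty e^{-i\tau\Delta/m}f_m\,\overline{e^{-i\tau\Delta/m}g_m}\,\frac{\mathrm dm}{2\pi}.
\]
The estimate follows from Minkowski's inequality, \eqref{main} and Cauchy--Schwarz in $m$.

For optimality, take $f_m=g_m=\chi(m)\varphi$ with $\widehat\varphi\in C_c^\infty(\R^d)$, and let $|\chi|^2/2\pi$ concentrate to a unit mass at $m=1$. Then let $\varphi$ tend to a Gaussian in $L^2$, using Fatou's lemma at both steps.
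\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:one}

\subsection{Proof of the sharp inequality \eqref{main}}
By H\"older's inequality and the pointwise bound
\begin{equation}\label{CS}
|H_s*(u\overline v)|^2\leq(H_s*|u|^2)(H_s*|v|^2),
\end{equation}
we may take $f=g$.

Let $\mathcal F$ be the Fock space of entire functions on $\C^d$, with norm
\[
\|F\|^2=\sum_\alpha\frac{|\partial^\alpha F(0)|^2}{\alpha!}=\pi^{-d}\int_{\C^d}|F(z)|^2e^{-|z|^2}\dd z
\]
and inner product linear in the first entry. The Bargmann transform \cite{Bargmann} sends $f=hH_1^{1/2}$ to the entire extension $F$ of $e^{\Delta/2}h$. It is unitary from $L^2(\R^d)$ onto $\mathcal F$. It turns $\frac{x_j}2+\partial_j$ and $\frac{x_j}2-\partial_j$ into $a_j=\partial/\partial z_j$ and $a_j^*=z_j$, and Gaussians correspond to the elements of $\mathcal F$ of the form $e^{\tau z\cdot z+b\cdot z+c}$. On holomorphic functions, $\Delta$ will mean $\partial\cdot\partial$.

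Call $f$ a \emph{Hermite datum} if $F$ is a non-zero polynomial. By density and Fatou's lemma, it suffices to prove \eqref{main} for Hermite data. For $t=\tan\theta$ with $|\theta|<\frac\pi2$ we have
\begin{equation}\label{lens}
u(t,x)=(e^{it\Delta}H_1^{1/2})(x)\,h_\theta(x\cos\theta),\qquad h_\theta:=e^{-\Delta/2}\big[F(e^{-i\theta}\,\cdot)\big].
\end{equation}
This is a Gaussian integral when $F(z)=e^{b\cdot z}$, and differentiation in $b$ gives it for polynomials. Note that $|e^{it\Delta}H_1^{1/2}|^2=H_{1+t^2}$.

For $\eta\geq0$, $w\in\C$ and $\zeta\in\C^d$, define
\[
F_w:=e^{w\Delta/2}F,\qquad
P:=\|F_w(\zeta+\sqrt\eta\,\cdot)\|^2=e^{\eta\,\partial\cdot\bar\partial}|F_w|^2(\zeta).
\]
Let $\mathcal C:=\{(\eta,w):0<\eta<1-|w|\}$. For $(\eta,w)\in\overline{\mathcal C}$, let $\E$ be the expectation under which the $\zeta_j$ are independent centred complex Gaussians with
\[
\E|\zeta_j|^2=\frac{1-\eta}r,\qquad\E\zeta_j^2=-\frac wr .
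\]
We set
\[
U(\eta,w):=\E[P^r],\qquad V:=U^\beta,\qquad\beta:=\frac qr,\qquad\mu:=\frac{(r-1)d}2 .
\]
Then $\lambda=\beta\mu$ and $V(1,0)=\|f\|_2^{2q}$.

To identify $V$ on the lateral boundary, take $t=\tan\theta$ and $s>0$, and put
\begin{equation}\label{lateral}
\eta=\frac s{1+t^2+s},\quad w=-(1-\eta)e^{-2i\theta},\quad\xi=\frac{\sqrt{1+t^2}}{1+t^2+s}\,x,\quad\zeta=e^{-i\theta}\xi .
\end{equation}
Then $F_w(e^{-i\theta}z)=e^{\eta\Delta/2}h_\theta(z)$, so
\begin{equation}\label{window}
F_w(\zeta+\sqrt\eta\,e^{-i\theta}\,\cdot)\ \text{ is the Bargmann transform of }\ h_\theta(\xi+\sqrt\eta\,\cdot)H_1^{1/2}.
\end{equation}
Completing the square in \eqref{lens} now gives $(H_s*|u(t)|^2)(x)=H_{1+t^2+s}(x)P(\zeta)$. If $x$ has density proportional to $H_{1+t^2+s}^r$, then $\zeta$ has the law defining $\E$. Therefore
\begin{equation}\label{bdry}
\big\|H_s*|u(t)|^2\big\|_r^q=\kappa_0(1+t^2+s)^{-\lambda}V(\eta,w),\qquad\kappa_0:=r^{-\frac{dq}{2r}}(2\pi)^{-\lambda}.
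\end{equation}
The same formula holds at $s=0$, without the convolution.

Write $V^\circ(\eta,R)$ for the mean of $V(\eta,\cdot)$ over the circle $|w|=R$. Changing variables from $(s,t)$ to $(\eta,\theta)$ gives
\begin{equation}\label{LHS}
\big\||u|^2\big\|_{q,r,\sigma}^q=\mathbf C(q,r,d)\,(\lambda-1)\int_0^1\eta^{\lambda-2}V^\circ(\eta,1-\eta)\dd\eta .
\end{equation}

One more quantity is needed. For a unit vector $\psi\in\mathcal F$ with all $z_j\psi\in\mathcal F$, let $c_j:=a_j-\langle a_j\psi,\psi\rangle$. Then $[c_i,c_j^*]=\delta_{ij}$, and both $c_j\psi$ and $c_j^*\psi$ are orthogonal to $\psi$. Put
\[
n_{ij}:=\langle c_i\psi,c_j\psi\rangle,\qquad b_{ij}:=\langle c_ic_j\psi,\psi\rangle,\qquad N:=\operatorname{tr}n,\qquad B:=\operatorname{tr}b,
\]
and
\[
\mathcal D(\psi):=N(N+d)-|B|^2 .
\]
This is the Gram determinant of $(c_j\psi)_j$ and $(c_j^*\psi)_j$. If it vanishes, then $c_j\psi=\tau c_j^*\psi$ for some $\tau$ and all $j$, and solving these equations shows that $\psi$ is the transform of a Gaussian. Inside $\E$, all such quantities are evaluated at
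\[
\psi=P^{-1/2}F_w(\zeta+\sqrt\eta\,\cdot).
\]

Define
\[
\mathcal L_\lambda:=\partial_\eta^2+\frac{2\lambda-1}\eta\,\partial_\eta-4\partial_w\partial_{\bar w}.
\]
In view of \eqref{LHS}, inequality \eqref{main} is a consequence of the next two lemmas.

\begin{lemma}\label{Lsub}
For a Hermite datum, $V$ is smooth on $\mathcal C$ with bounded gradient, and
\begin{equation}\label{sub}
\mathcal R:=\eta^2\mathcal L_\lambda V\geq\kappa_1U^{\beta-2}\big(\E[P^r\sqrt{\mathcal D}]\big)^2 .
\end{equation}
Here $\kappa_1\geq0$ depends only on $q$ and $r$, and it is positive unless $q=r=2$.
\end{lemma}

\begin{lemma}\label{Lcone}
Let $\nu>1$, and let $W\in C^2(\mathcal C)$ have bounded gradient and satisfy $\mathcal L_\nu W\geq0$. Define $\ell>0$ on $\mathcal C$ by $2\eta\cosh\ell=1+\eta^2-|w|^2$. Then
\[
W(1,0)-(\nu-1)\int_0^1\eta^{\nu-2}W^\circ(\eta,1-\eta)\dd\eta
=\int_{\mathcal C}\frac{(\eta e^{-\ell})^{\nu-1}}{2\pi\sinh\ell}\,\mathcal L_\nu W\dd\eta\dd w ,
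\]
where $\mathrm dw$ is area measure.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lsub}]
\emph{Step 1: derivatives.} The top-order derivatives of $F_w$ are constants independent of $w$, so $P\gtrsim\eta^{\deg F}$. Hence $\phi:=\log P$ is smooth for $\eta>0$, and all the integrands below have polynomial growth in $\zeta$, locally uniformly in $(\eta,w)$.

Let $\delta$ be one of $\partial_\eta$, $2\partial_w$, $2\partial_{\bar w}$, and let $A$ be respectively $\partial\cdot\bar\partial$, $\partial\cdot\partial$, $\bar\partial\cdot\bar\partial$, acting in $\zeta$. Then
\begin{equation}\label{heat}
\delta P=AP,\qquad\delta\,\E[\Phi]=\E\big[(\delta-\tfrac1rA)\Phi\big].
\end{equation}
In real coordinates write $A=\sum A^{kl}\partial_k\partial_l$ with symmetric coefficients, and let $A(\phi,\Theta)=\sum A^{kl}\phi_k\Theta_l$. Since $\delta\phi=A\phi+A(\phi,\phi)$,
\[
(\delta-\tfrac1rA)(P^r\Theta)=P^r\big((r-1)\Theta A\phi+\delta\Theta-2A(\phi,\Theta)-\tfrac1rA\Theta\big).
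\]
Take first $\Theta=1$, and then $\Theta=A'\phi$ for a second pair $(\delta',A')$. This gives $\delta U=(r-1)\E[P^rA\phi]$ and
\[
\delta\delta'U=(r-1)\E\Big[P^r\Big((r-1)A\phi\,A'\phi+\tfrac{r-1}rAA'\phi+2\sum A^{kl}A'^{mn}\phi_{km}\phi_{ln}\Big)\Big].
\]
Expand these in derivatives of $P$, and use $r\geq2$ together with the Cauchy--Schwarz bound $|\partial P|^2\leq P\,\partial\cdot\bar\partial P$. It follows that the derivatives of $U$ of order at most two are bounded on $\mathcal C$. They extend continuously to $\overline{\mathcal C}\cap\{\eta>0\}$. As $\beta\geq1$, the gradient of $V$ is bounded too.

The function $y\mapsto\phi(\zeta+\sqrt\eta\,y)$ differs from $\log\|e^{y\cdot c}\psi\|^2$ by an affine function. Hence $\eta\phi_{i\bar j}=n_{ij}$, $\eta\phi_{ij}=b_{ij}$ and
\[
\eta^2\phi_{ij\bar k\bar l}=\langle c_ic_j\psi,c_kc_l\psi\rangle-b_{ij}\overline{b_{kl}}-n_{ik}n_{jl}-n_{il}n_{jk}.
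\]
Let $K:=\sum_{i,j}\|c_ic_j\psi\|^2$ and $K':=\|\sum_jc_j^2\psi\|^2$, and use $|\cdot|$ for the Hilbert--Schmidt norm. We obtain
\begin{align}
\eta U_\eta&=(r-1)\E[P^rN],\qquad2\eta U_w=(r-1)\E[P^rB],\label{first}\\
\eta^2U_{\eta\eta}&=\tfrac{r-1}r\,\E\big[P^r\big((r-1)^2N^2+(r-1)K+|n|^2+|b|^2\big)\big],\label{second}\\
4\eta^2U_{w\bar w}&=\tfrac{r-1}r\,\E\big[P^r\big((r-1)^2|B|^2+(r-1)K'+2\textstyle\sum_{i,j}n_{ij}^2\big)\big].\nonumber
\end{align}
Introduce
\[
L:=K-K'+(d-1)N,\qquad\mathcal E:=N+|n|^2-|b|^2,\qquad J:=\sum_{i<j}|n_{ij}-n_{ji}|^2 .
\]
We have $\sum n_{ij}^2=|n|^2-J$ and $r(2\mu-1)=(r-1)^2d+(r-1)(d-1)-1$. Therefore
\begin{equation}\label{raw}
\mathcal S:=\eta^2\mathcal L_\mu U=\tfrac{r-1}r\,\E\big[P^r\big((r-1)^2\mathcal D+(r-1)L+2J-\mathcal E\big)\big].
\end{equation}

\emph{Step 2: a sum of squares.} On $\mathcal F\otimes\mathcal F$ let
\[
G:=\psi\otimes\psi,\qquad\alpha_j:=\frac{a_j\otimes1-1\otimes a_j}{\sqrt2},\qquad\Omega_{ij}:=\alpha_i^*\alpha_j-\alpha_j^*\alpha_i .
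\]
The commutation relations give
\[
\mathcal O:=\sum_{i<j}\|\Omega_{ij}G\|^2=\sum_{i,j}\|\alpha_i\alpha_jG\|^2-\Big\|\sum_j\alpha_j^2G\Big\|^2+(d-1)\sum_j\|\alpha_jG\|^2 .
\]
We may replace $a_j$ by $c_j$ in the definition of $\alpha_j$. Since $c_j\psi\perp\psi$, we find $\langle\alpha_iG,\alpha_jG\rangle=n_{ij}$ and
\[
2\langle\alpha_i\alpha_jG,\alpha_k\alpha_lG\rangle=\langle c_ic_j\psi,c_kc_l\psi\rangle+b_{ij}\overline{b_{kl}}+n_{ik}n_{jl}+n_{il}n_{jk}.
\]
Consequently $2\mathcal O=\mathcal D+L+2J-\mathcal E$, and
\[
\mathcal O':=\sum_{i<j}\big\|\Omega_{ij}G-\langle\Omega_{ij}G,G\rangle G\big\|^2=\mathcal O-J .
\]
Eliminating $L$ from \eqref{raw} leaves
\begin{equation}\label{sos}
\mathcal S=\frac{r-1}r\,\E\Big[P^r\Big(2\mathcal O+(r-2)\big(2\mathcal O'+(r-1)\mathcal D+\mathcal E\big)\Big)\Big].
\end{equation}
Every term here is non-negative. Indeed, with $T_{ij}:=c_i^*\psi\otimes c_j\psi-c_i\psi\otimes c_j^*\psi$, expanding the squares gives
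\begin{equation}\label{T}
2\mathcal D=\sum_{i,j}\|T_{ij}\|^2,\qquad2\mathcal E=\Big\|\sum_jT_{jj}\Big\|^2 .
\end{equation}

\emph{Step 3: the power $\beta$.} By the chain rule and $\lambda=\beta\mu$,
\begin{equation}\label{power}
\mathcal R=\beta U^{\beta-1}\Big(\mathcal S+(\beta-1)\frac{\mathcal T}U\Big),\qquad
\mathcal T:=\eta U_\eta(\eta U_\eta+2\mu U)-4\eta^2|U_w|^2 .
\end{equation}
The Cauchy--Schwarz and triangle inequalities give
\[
\E[P^rN]\,\E[P^r(N+d)]\geq\big(\E\big[P^r\sqrt{\mathcal D+|B|^2}\big]\big)^2\geq\big(\E[P^r\sqrt{\mathcal D}]\big)^2+|\E[P^rB]|^2 .
\]
By \eqref{first}, this says that $\mathcal T\geq(r-1)^2(\E[P^r\sqrt{\mathcal D}])^2$. Also $U\,\E[P^r\mathcal D]\geq(\E[P^r\sqrt{\mathcal D}])^2$. Together with \eqref{sos} and \eqref{power}, these bounds prove \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcone}]
Parametrise $\mathcal C$ by $\ell>0$, $\rho\geq0$ and an angle $\vartheta$, where
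\[
\eta^{-1}=\cosh\ell+\sinh\ell\cosh\rho,\qquad w=\eta\,e^{i\vartheta}\sinh\ell\sinh\rho .
\]
These are two standard charts of de Sitter space, and
\[
\eta^{-2}(\mathrm d\eta^2-|\mathrm dw|^2)=\mathrm d\ell^2-\sinh^2\ell\,(\mathrm d\rho^2+\sinh^2\rho\dd\vartheta^2).
\]
The d'Alembertian of this metric is $\eta^2\partial_\eta^2-\eta\partial_\eta-4\eta^2\partial_w\partial_{\bar w}$. Applying it to $\Psi:=\eta^\nu W^\circ$ in both charts gives
\[
\big(\partial_\ell^2-(\nu-1)^2\big)(\Psi\sinh\ell)=\frac{\partial_\rho(\sinh\rho\,\partial_\rho\Psi)}{\sinh\ell\sinh\rho}+\eta^{\nu+2}(\mathcal L_\nu W)^\circ\sinh\ell .
\]

Integrate against $\sinh\rho\dd\rho$ over $(0,T)$ and let $T\to\infty$. As $|\partial_\rho\Psi|\lesssim\eta^\nu$, the boundary term is $O(e^{-(\nu-1)T})$, locally uniformly in $\ell>0$. By monotone convergence, $m''-(\nu-1)^2m=S$ in the sense of distributions, where
\begin{align*}
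S(\ell)&:=\sinh\ell\int_0^\infty\eta^{\nu+2}(\mathcal L_\nu W)^\circ\sinh\rho\dd\rho\geq0,\\
m(\ell)&:=\sinh\ell\int_0^\infty\Psi\sinh\rho\dd\rho=\int_0^{e^{-\ell}}\eta^{\nu-2}W^\circ(\eta,R_\ell)\dd\eta,
\end{align*}
and $R_\ell:=(1+\eta^2-2\eta\cosh\ell)^{1/2}$.

The function $e^{-(\nu-1)\ell}(m'+(\nu-1)m)$ has derivative $e^{-(\nu-1)\ell}S$, so it is monotone. Its limit at infinity is $0$, because $m$ is bounded. To find its limit at $0$, note that $W$ is Lipschitz and
\[
0\leq1-\eta-R_\ell\leq\frac{2\eta(\cosh\ell-1)}{1-\eta}.
\]
Thus $m(\ell)=m(0)-\ell\,W(1,0)+O(\ell^2\log\frac1\ell)$, and the limit is $(\nu-1)m(0)-W(1,0)$. We conclude that
\[
W(1,0)-(\nu-1)m(0)=\int_0^\infty e^{-(\nu-1)\ell}S(\ell)\dd\ell .
\]
This is the stated identity, since $\sinh^2\ell\,\sinh\rho\dd\ell\dd\rho\dd\vartheta=\eta^{-3}\dd\eta\dd w$.
\end{proof}

\subsection{Cases of equality in Theorem \ref{thm1}}
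If $F=1$, then $V=1$ and equality holds by \eqref{LHS}. All other Gaussians arise from this one by scalar multiplication, scaling, Galilean transformations and space-time translations, each of which preserves equality.

For the converse, the case $q=r=2$ is part of \cite[Theorem 1.1]{BBJP}, so assume $\kappa_1>0$. Equality in \eqref{main} forces equality almost everywhere in \eqref{CS}, so $g$ is a multiple of $f$. We may therefore suppose that $f=g$ has norm one. Choose Hermite data $f_k\to f$ of norm one. By Fatou's lemma their deficits in \eqref{main} tend to zero, so Lemmas \ref{Lsub} and \ref{Lcone} give
\begin{equation}\label{limit}
U_k^{\beta-2}\big(\E[P_k^r\sqrt{\mathcal D_k}]\big)^2\to0\quad\text{in }L^1_{\rm loc}(\mathcal C).
\end{equation}

The inequality $\mathcal T\geq0$ implies $2|U_w|\leq U_\eta+\mu U/\eta$. Thus $\eta^\mu U_k$ is non-decreasing along segments directed towards the vertex, and $U_k\leq\eta^{-\mu}$.

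For general $F\in\mathcal F$, define $F_w(z)=\int F(z+\sqrt w\,y)H_1(y)\dd y$. The bound $|F(z)|\leq\|F\|e^{|z|^2/2}$ gives $|F_w(z)|\lesssim\|F\|e^{|z|^2}$ for $|w|\leq\frac14$. Hence, for small $\eta>0$ and small $|w|$, the quantities $P>0$ and $\mathcal D$ are defined for $f$, are continuous in $(\eta,w,\zeta)$, and are the pointwise limits of $P_k$ and $\mathcal D_k$. In particular $\liminf U_k>0$ there.

Fatou's lemma and \eqref{limit} now show that $\mathcal D$ vanishes throughout this region. Taking $w=0$ and $\zeta=0$, we see that $F(\sqrt\eta\,\cdot)$ has the form $e^{\tau z\cdot z+b\cdot z+c}$. So does $F$, and $f$ is a Gaussian.\qed

\section{Sharp estimates for data of finite energy}\label{s:two}

We keep the notation of Section \ref{s:one}. Theorem \ref{thm2} requires monotonicity of $\mathcal R$ as well as its positivity.

\begin{lemma}\label{Lmono}
For a Hermite datum, $U$, $\eta U_\eta/U$ and $\mathcal R$ are non-decreasing in $\eta$. Moreover, $\eta U_\eta/U$ is bounded and $\mathcal R=O(\eta)$.
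\end{lemma}

\begin{proof}
We have $0\leq N\leq\deg F$, so \eqref{first} gives $0\leq\eta U_\eta\lesssim U$. With \eqref{power} and the bounds on the derivatives of $U$, this yields $\mathcal R=O(\eta)$.

Next, $K+N=\|\sum_jc_j^*c_j\psi\|^2\geq N^2$. Adding \eqref{first} and \eqref{second},
\[
(\eta\partial_\eta)^2U\geq(r-1)^2\E[P^rN^2]\geq(\eta U_\eta)^2/U .
\]
So $\eta U_\eta/U$ is non-decreasing.

For $\tau\in\C$ let $\mathcal M_\tau:=\eta^{-1}\sum_j\|(c_j-\eta\tau c_j^*)\psi\|^2$. Minimising a quadratic in $\tau$ and using \eqref{first},
\[
\frac{\mathcal T}U=(r-1)\,\eta\,\Big(\frac{\eta U_\eta}U+2\mu\Big)\min_{\tau\in\C}\E[P^r\mathcal M_\tau].
\]
By \eqref{sos} and \eqref{power}, it remains to prove that $\E[P^r\Theta]$ is non-decreasing in $\eta$ for each $\Theta\in\{\mathcal O,\mathcal O',2\mathcal D,2\mathcal E,\mathcal M_\tau\}$. By \eqref{heat}, this will follow from
\begin{equation}\label{super}
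(\partial_\eta-\tfrac1r\,\partial\cdot\bar\partial)(P^r\Theta)\geq0 .
\end{equation}

Fix $w$. For a vector-valued polynomial $\Xi(x,x')$ on $\C^d\times\C^d$, let
\[
Y_\Xi(\eta,\zeta):=\|\Xi(\zeta+\sqrt\eta\,\cdot,\zeta+\sqrt\eta\,\cdot)\|_{\mathcal F\otimes\mathcal F}^2 .
\]
In each case $P^2\Theta=\min_\Xi Y_\Xi$, where $\Xi$ runs over a family that does not depend on $(\eta,\zeta)$:
\begin{itemize}
\item For $\mathcal O'$, take $\Xi=((\Omega_{ij}-p_{ij})(F_w\otimes F_w))_{i<j}$ with $p_{ij}\in\C$. For $\mathcal O$, allow only $p_{ij}=0$. Here we use that $\Omega_{ij}$ commutes with simultaneous translations and dilations of $x$ and $x'$.
\item For $2\mathcal D$ take $\Xi=(\Xi_{ij})_{i,j}$, and for $2\mathcal E$ take $\Xi=\sum_j\Xi_{jj}$, where $p,p'\in\C^d$ and
\[
\Xi_{ij}=(x_i-p_i)F_w\otimes(\partial_j-p'_j)F_w-(\partial_i-p'_i)F_w\otimes(x_j-p_j)F_w .
\]
After the substitution $x=\zeta+\sqrt\eta\,z$, the projection of $\Xi_{ij}$ onto $\psi^\perp\otimes\psi^\perp$ is $PT_{ij}$, and the other components vanish for a suitable choice of $p,p'$. The claim then follows from \eqref{T}.
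\item For $\mathcal M_\tau$, take $\Xi=((\partial_j-\tau x_j-p_j)F_w\otimes F_w)_j$ with $p\in\C^d$.
\end{itemize}
At any given point, therefore, some $P^{r-2}Y_\Xi$ touches $P^r\Theta$ from above. There the first derivatives agree, and $P^r\Theta$ has the smaller Laplacian. So it suffices to prove \eqref{super} with $P^{r-2}Y$ in place of $P^r\Theta$, where $Y=Y_\Xi$.

We may assume $\Xi\neq0$, so that $Y>0$. We have $\partial_\eta P=\partial\cdot\bar\partial P$ and
\[
\partial_\eta Y=\sum_j\big(Y_{\partial_j\Xi}+Y_{\partial'_j\Xi}\big)\geq\frac12\sum_jY_{(\partial_j+\partial_j')\Xi}=\frac12\,\partial\cdot\bar\partial Y .
\]
Both $P$ and $Y$ are squared norms of holomorphic functions of $\zeta$, so their logarithms are subharmonic. Hence $\Lambda:=\log(P^{r-2}Y)$ satisfies
\[
\partial_\eta\Lambda\geq\tfrac1r\,\partial\cdot\bar\partial\Lambda+(r-2)|\partial\log P|^2+2\big|\tfrac12\partial\log Y\big|^2
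\geq\tfrac1r\big(\partial\cdot\bar\partial\Lambda+|\partial\Lambda|^2\big),
\]
the last step by convexity. This is the required inequality for $e^\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First let $f$ be a Hermite datum with $\|f\|_2=1$, and put
\[
W:=V+\frac{\eta V_\eta}{2(\lambda-1)} .
\]
By Lemma \ref{Lmono} and the bounds on $U$, this function is non-decreasing in $\eta$ and has bounded gradient. A direct computation gives
\begin{equation}\label{ladder}
\mathcal L_{\lambda-1}W=\Big(1+\frac{\eta\,\partial_\eta}{2(\lambda-1)}\Big)\mathcal L_\lambda V
=\frac{2(\lambda-2)\mathcal R+\eta\mathcal R_\eta}{2(\lambda-1)\eta^2}\geq0 .
\end{equation}
On the lateral boundary write
\[
k(\eta):=V^\circ(\eta,1-\eta),\qquad p(\eta):=(V_\eta)^\circ(\eta,1-\eta),
\]
and let
\[
I:=\int_0^1\eta^{\lambda-3}(1-\eta)\,\mathcal R^\circ(\eta,1-\eta)\dd\eta .
\]

Suppose $\lambda=2$. For $\nu>1$ we have $\mathcal L_\nu W\geq\mathcal L_1W=\mathcal R_\eta/2\eta$. Apply Lemma \ref{Lcone} and let $\nu\downarrow1$. Since $\eta\sinh\ell\leq1-|w|$ on $\mathcal C$ and $\mathcal R=O(\eta)$,
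\begin{equation}\label{caseA}
W(1,0)-k(0)\geq\int_{\mathcal C}\frac{\mathcal R_\eta}{4\pi(1-|w|)}\dd\eta\dd w=\frac I2 .
\end{equation}

Suppose instead $\lambda>2$. Writing $\mathcal L_\lambda$ in polar coordinates, we have on the lateral boundary
\[
(1-\eta)(\mathcal L_\lambda V)^\circ=(1-\eta)\Big(2p'+\frac{2\lambda-1}\eta\,p\Big)-p-\big((1-\eta)k'\big)' .
\]
Multiply by $\eta^{\lambda-1}$ and integrate by parts to get
\[
\int_0^1\eta^{\lambda-2}p\dd\eta=I+(\lambda-1)\int_0^1\big(\eta^{\lambda-2}(1-\eta)\big)'\,k\dd\eta .
\]
By \eqref{ladder}, Lemma \ref{Lcone} applies to $W$ with $\nu=\lambda-1$. Substituting the last identity and using $k\geq0$,
\begin{equation}\label{caseB}
W(1,0)\geq\frac{\lambda(\lambda-2)}2\int_0^1\eta^{\lambda-3}(1-\eta)\,k\dd\eta+\frac{\lambda-2}{2(\lambda-1)}\,I .
\end{equation}

We now express these inequalities in terms of $u$. At the vertex $\psi=F$, so by \eqref{first}
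\[
V_\eta(1,0)\leq\frac{2\lambda}d\sum_j\|a_jF\|^2=\frac{2\lambda}d\Big(\|\nabla f\|_2^2+\frac14\|xf\|_2^2-\frac d2\Big).
\]
For any $f\in H^1$ and $s>0$, let $\mathcal D_f(t,s,x)$ be the value of $\mathcal D$ at the normalised Bargmann transform of $H_s(x-\cdot)^{1/2}u(t,\cdot)$. Set
\[
\mathcal Q(f):=\int_\R\int_0^\infty\big\|H_s*|u(t)|^2\big\|_r^{q-2r}\Big(\int_{\R^d}(H_s*|u(t)|^2)^r\sqrt{\mathcal D_f}\dd x\Big)^2s^{\lambda-3}\dd s\dd t .
\]
Translations, dilations, multiplication by $e^{i(\tau|y|^2+\xi\cdot y)}$ with $\tau$ and $\xi$ real, and the rotations $\psi\mapsto\psi(e^{-i\theta}\cdot)$ all act on the pair $(a,a^*)$ by affine maps of determinant one. They therefore preserve the Gram determinant $\mathcal D$. By \eqref{lens} and \eqref{window}, $\mathcal D_f(t,s,x)$ is the quantity $\mathcal D$ of Lemma \ref{Lsub} at the point \eqref{lateral}.

Under \eqref{lateral},
\[
\eta^{\lambda-3}(1-\eta)\dd\eta\dd\theta=(1+t^2)\,s^{\lambda-3}(1+t^2+s)^{-\lambda}\dd s\dd t .
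\]
Use \eqref{bdry} and \eqref{sub}, the latter extended to the lateral boundary by continuity, and discard the factor $1+t^2\geq1$. Both \eqref{caseA} and \eqref{caseB} then give
\begin{equation}\label{osc}
\big\||u|^2\big\|_{q,r,\sigma}^q+\kappa_2\mathcal Q(f)\leq\mathbf C(q,r,d)\Big(1+\frac2d\|\nabla f\|_2^2+\frac1{2d}\|xf\|_2^2\Big).
\end{equation}
Here $\kappa_2\geq0$ is independent of $f$, and it is positive unless $q=r=2$.

By Fatou's lemma, the left-hand side is lower semicontinuous on $H^1\setminus\{0\}$. Hence \eqref{osc} holds for every $f\in H^1$ with $\|f\|_2=1$ and $xf\in L^2$. Replacing $f$ by $\varepsilon^{-d/2}f(\cdot/\varepsilon)$ multiplies the left-hand side and $\|\nabla f\|_2^2$ by $\varepsilon^{-2}$, and multiplies $\|xf\|_2^2$ by $\varepsilon^2$. Letting $\varepsilon\to0$ and using density once more, we obtain
\[
\big\||u|^2\big\|_{q,r,\sigma}^q+\kappa_2\mathcal Q(f)\leq\frac2d\,\mathbf C(q,r,d)\|\nabla f\|_2^2
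\]
for all $f\in H^1$ with $\|f\|_2=1$. This proves \eqref{main2}.

For $f=H_1^{1/2}$ we have $V=1$ and $\|\nabla f\|_2^2=d/4$, and \eqref{bdry} shows that both sides of \eqref{main2} equal $\frac12\mathbf C(q,r,d)$. Scalar multiplication, scaling and space-time translations then give equality for all data \eqref{gauss} with $\operatorname{Re}b=0$.

Conversely, suppose that equality holds. If $q=r=2$, the conclusion is \cite[Corollary 1.2]{BBJP}. Otherwise $\mathcal Q(f)=0$, so $\mathcal D_f(t,s,x)=0$ at some point, and $H_s(x-\cdot)^{1/2}u(t,\cdot)$ is a Gaussian. As $u(t)\in L^2$, it too is a Gaussian, and hence so is $f$. Finally, translating $\widehat f$ leaves the left-hand side of \eqref{main2} unchanged, and this would strictly reduce $\|\nabla f\|_2$ unless $\operatorname{Re}b=0$.
\end{proof}

\end{document}
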